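\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}

\begin{document}
\title{On the jet determination of distinguished curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \v Cap, Slov\'ak and \v Z\'adn\'\i k says that in a
parabolic geometry with a $|k|$--grading, a distinguished curve generated
by an element of degree $-j$ is determined by its $r$--jet in one point
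whenever $rj\ge k+1$. We give a short proof, which treats all $j$ at once
and needs no induction over the grading. Two such curves with a common
tangent vector differ by a unipotent element, and their contact is a
linear condition on the logarithm of this element. We also recover the
accompanying results on arbitrary distinguished curves and on projective
parameters, and we check that the bound is attained for all $j$ and $k$.
\end{abstract}

\maketitle

Conformal circles, the chains of CR--geometry and the geodesics of a
projective structure all arise by projecting the flow lines of vector
fields on which a Cartan connection is constant. For general parabolic
geometries, these \textit{generalized geodesics} were studied by \v Cap,
Slov\'ak and \v Z\'adn\'\i k in \cite{CSZ}. They showed that for a
$|k|$--graded Lie algebra $\g$ any such curve is determined by its
$(k+2)$--jet. Their main theorem, \cite[Theorem 4.3]{CSZ}, lowers the
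order to any $r$ with $rj\ge k+1$ for the curves generated by
$X\in\g_{-j}$. The proof expands $\Ad_bX-X$ for a product
$b=\exp(Z_1)\cdots\exp(Z_k)$ with $Z_i\in\g_i$. This gives nonlinear
conditions on the $Z_i$, which are resolved by nested inductions. The
argument is carried out for $j=1$ and $j=k$, and outlined in general.

Among the later results known to us, the closest is
\cite[Lemma 1]{DZe}. It describes, degree by degree, the stabilizers of
the jets of the unparametrized model curves for $j=1$, the proof being
only indicated beyond the first order. Further accounts of generalized
geodesics are \cite{DZa} and \cite[Section 5.3]{book}, whose texts we
have not been able to compare with the present one.

The aim of this note is to show that the nonlinear conditions disappear
if one works with $Z=\log b$ in place of $\Ad_bX-X$. Contact of order $r$
then forces $\ad_X^iZ$ into the parabolic subalgebra $\p$ for all
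$i\le r$, and the theorem follows by looking at the degree of
$\ad_X^rZ$. This passage to the logarithm at finite order is our
contribution, while the other ingredients are known. The count of degrees
is the one applied to $\Ad_bX-X$ and its analogs in
\cite[Proposition 2.5]{CSZ}. The conjugation formula \eqref{conj} was used
by \v Cap and Melnick in \cite[Proposition 2.5]{CM} to obtain a curve of
fixed points from the assumption that $\ad_X^iZ\in\p$ for all $i$.

Section \ref{1} fixes the notation and reduces the comparison of two
geodesics to a question on one curve in the group. The main theorem is
proved in \ref{2.1}. The remaining parts are supplements, which cover the
general bound $k+2$, sharpness, and the statements on reparametrizations
in \cite[Theorem 4.2]{CSZ}. No result of \cite{CSZ} is used in the proofs.

\section{Basic notions}\label{1}

\subsection{Parabolic geometries}\label{1.1}
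Let $G$ be a real semisimple Lie group whose Lie algebra carries a
$|k|$--grading $\g=\g_{-k}\oplus\dots\oplus\g_k$, and put
$$
\n=\bigoplus_{i<0}\g_i,\qquad \p=\bigoplus_{i\ge0}\g_i,\qquad
\p_+=\bigoplus_{i>0}\g_i .
$$
Let $P\subset G$ be a parabolic subgroup with Lie algebra $\p$, and let
$G_0\subset P$ consist of the elements whose adjoint action preserves the
grading. By the Levi decomposition, any element of $P$ has the form
$\exp(Z)b_0$ with $Z\in\p_+$ and $b_0\in G_0$, see \cite[2.10]{CS}.

A \textit{parabolic geometry} of type $(G,P)$ is a principal $P$--bundle
$p:\cG\to M$ with a Cartan connection $\om\in\Omega^1(\cG,\g)$. Thus
$\om$ is $P$--equivariant, returns the generators of fundamental vector
fields, and is an isomorphism on each tangent space. We write
$\de h=h^{-1}h'$ for the left logarithmic derivative of a curve $h$ in
$G$. For curves $\ga$ in $\cG$ and $h$ in $P$, the first two properties
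of $\om$ give the product rule
\begin{equation}\label{leibniz}
\om\bigl((\ga h)'\bigr)=\Ad_{h^{-1}}\om(\ga')+\de h .
\end{equation}
Likewise, $\de(fh)=\Ad_{h^{-1}}\de f+\de h$ for any two curves $f,h$ in
$G$.

\subsection{Generalized geodesics}\label{1.2}
For $u\in\cG$ and $X\in\g$, let $\ga^{u,X}$ be the maximal solution of
$\om(\ga')=X$, $\ga(0)=u$, and put $c^{u,X}=p\circ\ga^{u,X}$. Given a
$G_0$--invariant subset $A\subseteq\n$, the curves $c^{u,X}$ with
$X\in A$ are the \textit{geodesics of type} $\cC_A$. This class is stable
under translations of the parameter, so we may take all jets at $t=0$.

These are the same curves as those defined by developments in \cite{CSZ}.
Indeed, the development of $p\circ\ga$ in the frame $\ga(0)$ is $f(t)P$,
where $f(0)=e$ and $\de f=\om(\ga')$. It equals $\exp(tX)P$ if and only if
$\de(fh)=X$ for some curve $h$ in $P$ with $h(0)=e$, and by the product
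rules this means $\om((\ga h)')=X$.

For constant $h=b_0$, formula \eqref{leibniz} shows that
$c^{ub_0,Y}=c^{u,\Ad_{b_0}Y}$. Hence the $G_0$--part of a change of frame
can be absorbed into the generator, and any two geodesics of type $\cC_A$
with the same initial point may be written as
\begin{equation}\label{pair}
c^{u,X}\quad\text{and}\quad c^{ub,Y},\qquad\text{where }
X,Y\in A,\quad b=\exp Z,\quad Z\in\p_+ .
\end{equation}

\subsection{Comparing two geodesics}\label{1.3}
The following lemma is a form of the usual reduction to the homogeneous
model, compare \cite[2.2]{CSZ} and, for part (1),
\cite[Proposition 4.3]{FM}.

\begin{lem*}
Let $u\in\cG$, $b\in P$, $X,Y\in\g$, and put
$g(t)=\exp(-tX)\,b\exp(tY)$.

\noindent
(1) If $g$ has values in $P$, then $c^{u,X}=c^{ub,Y}$.

\noindent
(2) If $c^{u,X}$ and $c^{ub,Y}$ have the same $r$--jet, then $g$ has the
same $r$--jet as some curve $h$ in $P$.
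\end{lem*}

\begin{proof}
Put $\ga=\ga^{u,X}$ and $\tilde\ga=\ga^{ub,Y}$. Applying $\de$ to
$\exp(tX)g(t)=b\exp(tY)$, we see that $g$ solves
\begin{equation}\label{ode}
\Ad_{g^{-1}}X+\de g=Y,\qquad g(0)=b .
\end{equation}

(1) By \eqref{leibniz} and \eqref{ode}, the curve $\ga g$ solves the
initial value problem defining $\tilde\ga$. Symmetrically,
$\tilde\ga g^{-1}$ solves the one defining $\ga$. So $\ga$ and
$\tilde\ga$ have the same domain and the same projection.

(2) In a local trivialization of $\cG$, write $\ga=(c,a)$ and
$\tilde\ga=(\tilde c,\tilde a)$ with curves $a,\tilde a$ in $P$, and put
$h=a^{-1}\tilde a$. Then $h(0)=b$, and $\ga h=(c,\tilde a)$ has the same
$r$--jet as $\tilde\ga$. Thus \eqref{leibniz} gives
$\Ad_{h^{-1}}X+\de h=Y+O(t^r)$. In a chart of $G$ around $b$, equation
\eqref{ode} has the form $g'=F(g)$, and we have obtained
$h'=F(h)+O(t^r)$. Differentiating both equations up to $r-1$ times at
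$0$, we find that $g$ and $h$ have the same $r$--jet.
\end{proof}

\section{Jets of geodesics}\label{2}

\subsection{Homogeneous generators}\label{2.1}
We can now prove \cite[Theorem 4.3]{CSZ}.

\begin{thm*}
Consider any parabolic geometry of type $(G,P)$ with $|k|$--graded $\g$.
Let $1\le j\le k$ and $rj\ge k+1$. Then two geodesics of type
$\cC_{\g_{-j}}$ which have the same $r$--jet in one point are equal.
\end{thm*}

\begin{proof}
Write the two geodesics as in \eqref{pair}, and take $g$ and $h$ from
Lemma \ref{1.3}. Then $Y-\Ad_{b^{-1}}X=\de g(0)=\de h(0)$ lies in $\p$.
Since $\ad_Z$ raises degrees, the component of this element in $\g_{-j}$
is $Y-X$. Hence $Y=X$, so $g(t)$ is a conjugate of $b=\exp Z$:
\begin{equation}\label{conj}
g(t)=\exp Z(t),\qquad
Z(t)=\Ad_{\exp(-tX)}Z=\sum_{i\ge0}\frac{(-t)^i}{i!}\ad_X^iZ .
\end{equation}

Up to a left translation, the derivative of $\exp$ at $Z$ is
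$\sum_{i\ge0}(-\ad_Z)^i/(i+1)!$. As $\ad_Z$ is nilpotent, this map is
invertible both on $\g$ and on $\p$. By the inverse function theorem,
applied to $\exp:\g\to G$ and to $\exp:\p\to P$, there is a smooth local
inverse $\log$ of $\exp:\g\to G$ with $\log b=Z$, and it maps a
neighborhood of $b$ in $P$ into $\p$. Therefore $Z(t)=\log g(t)$ has the
same $r$--jet as the curve $\log h(t)$ in $\p$, that is,
$$
\ad_X^iZ\in\p\qquad\text{for }i=0,\dots,r .
$$
But all components of $\ad_X^rZ$ have degree at most $k-rj<0$, so
$\ad_X^rZ\in\n\cap\p=0$. Thus every term of the series \eqref{conj} lies
in $\p$. Hence $g$ has values in $P$, and the geodesics are equal by part
(1) of Lemma \ref{1.3}.
\end{proof}

The cases $j=1$ and $j=k$ give the orders $k+1$ and $2$ found in
\cite[4.1 and 4.2]{CSZ}.

\subsection{Arbitrary generators}\label{2.2}
For generators which are not homogeneous, a common tangent vector does
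not imply $Y=X$. One may then count degrees in $\de g$ instead of
$\log g$, at the cost of one derivative. This is the argument of
\cite[Proposition 2.5]{CSZ}, which we shorten by writing $\de g$ in
closed form.

\begin{prop*}
For any $G_0$--invariant subset $A\subseteq\n$, two geodesics of type
$\cC_A$ with a common $(k+2)$--jet are equal.
\end{prop*}

\begin{proof}
Use \eqref{pair} again and put $W=Y-\Ad_{b^{-1}}X$. By \eqref{ode},
$$
\de g(t)=Y-\Ad_{g(t)^{-1}}X=\Ad_{\exp(-tY)}W
=\sum_{i\ge0}\frac{(-t)^i}{i!}\ad_Y^iW .
$$
This curve has the same $(k+1)$--jet as $\de h$, so $\ad_Y^iW\in\p$ for
$i\le k+1$. In particular $\ad_Y^{k+1}W\in\n\cap\p=0$, so $\de g$ has
values in $\p$. Since $g(0)\in P$, the curve $g$ stays in $P$, and part
(1) of Lemma \ref{1.3} applies.
\end{proof}

\begin{example}\label{2.3}
Formula \eqref{conj} also shows that Theorem \ref{2.1} gives the best
bound which depends only on $j$ and $k$. The least order allowed there is
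$m+1$, where $m=\lfloor k/j\rfloor$. Let $P$ be the upper triangular
subgroup of $G=SL(k+1,\R)$, and number rows and columns from $0$ to $k$,
so that the matrix unit $E_{i,\ell}$ has degree $\ell-i$. Take
$$
X=\sum_{i=0}^{k-j}E_{i+j,i}\in\g_{-j},\qquad Z=E_{0,mj}\in\g_{mj}.
$$
For $i\le m$ we have $\ad_X^iZ\in\g_{(m-i)j}\subset\p$. Hence the
geodesics $\exp(tX)P$ and
$\exp(Z)\exp(tX)P=\exp(tX)\exp(Z(t))P$ in $G/P$ have the same $m$--jet.
If they were equal, the proof in \ref{2.1} would give $\ad_X^{m+1}Z=0$.
However, in
$$
\ad_X^{m+1}Z=\sum_{i=0}^{m+1}(-1)^{m+1-i}\binom{m+1}{i}X^iZX^{m+1-i}
$$
only the term with $i=1$ contributes to the entry in position $(j,0)$,
and this entry is $(-1)^m(m+1)\ne0$.
\end{example}

\section{Changes of parameter}\label{3}

Besides the $2$--jet determination, \cite[Theorem 4.2]{CSZ} contains two
statements on nonconstant geodesics of type $\cC_{\g_{-k}}$. Only
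projective (i.e.~fractional linear) reparametrizations lead to geodesics
of this type, and all of them do so if and only if $[X,[X,Z]]=X$ for some
$Z\in\g_k$. We deduce both from Theorem \ref{2.1}, together with Doubrov's
observation \cite{Dou} that the last condition always holds. For
reparametrizations of general distinguished curves, see \cite{ES}.

\subsection{Projective parameters}\label{3.1}
We use the graded Jacobson--Morozov theorem, see \cite{Dou}: for
$0\ne X\in\g_{-j}$ there are $E\in\g_j$ and $H\in\g_0$ such that
$[E,X]=H$, $[H,E]=2E$ and $[H,X]=-2X$. In particular, $Z=-\frac12E$
satisfies $[X,[X,Z]]=X$. So it remains to prove the case $j=k$ of the
following statement.

\begin{prop*}
Let $c=c^{u,X}$ with $0\ne X\in\g_{-j}$, and let $\ph$ be a local
reparametrization. If $\ph$ is projective, then $c\circ\ph$ is a piece of
a geodesic of type $\cC_{\g_{-j}}$. If $2j>k$, then the converse holds
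as well.
\end{prop*}

\begin{proof}
Both properties can be checked near each parameter value, since
overlapping pieces of geodesics fit together by Theorem \ref{2.1}. After
translations, we may thus work with germs at $0$ and assume $\ph(0)=0$.
As $c^{u,X}(at)=c^{u,aX}(t)$, it suffices to prove the first claim for
$\ph(t)=t/(1+st)$ with $s\in\R$. For $1+st>0$ we have
$$
\exp(-\ph(t)X)\exp(sE)\exp(tX)
=\exp\bigl(\ln(1+st)H\bigr)\exp\bigl(\tfrac{s}{1+st}E\bigr).
$$
Indeed, in $SL(2,\R)$ both sides equal
$\left(\begin{smallmatrix}1+st&s\\0&(1+st)^{-1}\end{smallmatrix}\right)$.
So the identity holds in $G$ for small $(s,t)$, and by analyticity on the
connected domain $1+st>0$. For fixed $s$, denote this curve by $g(t)$.
The right hand side shows that $g(t)\in P$, and the left hand side gives
$\ph'\Ad_{g^{-1}}X+\de g=X$. By \eqref{leibniz}, the curve
$(\ga^{u,X}\circ\ph)\,g$ coincides with $\ga^{u\exp(sE),X}$, whence
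$c\circ\ph=c^{u\exp(sE),X}$.

Conversely, let $2j>k$ and let $c\circ\ph$ be a geodesic of type
$\cC_{\g_{-j}}$. Choose $\psi(t)=at/(1+st)$ with the same $2$--jet as
$\ph$. Then $c\circ\ph$ and $c\circ\psi$ are geodesics of this type with
the same $2$--jet, so they agree by Theorem \ref{2.1}. Since
$c'(0)\ne0$, we conclude that $\ph=\psi$ near $0$.
\end{proof}

\end{document}
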